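\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref,fullpage}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ecc}{\mathfrak{h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\edge}{\mathrm{edge}}
\newcommand{\ver}{\mathrm{vert}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title{Cheeger inequalities for vertex-transitive covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with a symmetric generating set of size $d$, and let $H$ be any proper, nontrivial subgroup of $G$. Denote the spectral gap of the Schreier graph on the cosets of $H$ by $\lambda$, and the largest diameter of a connected Cayley graph of $H$ by $D_H$. We prove that the spectral gap of the Cayley graph of $G$ is $\Omega(D_H^{-2}\min\{\lambda/\log|H|,1/d\})$, and we obtain analogous bounds for the edge and vertex Cheeger constants. The loss is independent of $G$, and it is polylogarithmic in $|H|$ if $H$ is soluble of bounded exponent or simple of Lie type of bounded rank. For arbitrary vertex-transitive covers, we obtain bounds whose dependence on the number of sheets is optimal. The known estimates for the lower spectral gap of Cayley graphs correspond to one particular cover with two sheets.
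\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite, undirected, connected and $d$-regular, and have at least two vertices. Loops and multiple edges are allowed. For a graph $\Gamma$, we write $\ecc_\Gamma$ and $h_\Gamma$ for its edge and vertex Cheeger constants, and $\beta_{\edge,\Gamma}$ and $\beta_{\ver,\Gamma}$ for its edge and vertex bipartiteness constants. If $1=\mu_1>\mu_2\geq\dots\geq\mu_n$ are the eigenvalues of its normalized adjacency operator, then $\lambda_\Gamma=1-\mu_2$ is its \emph{spectral gap} and $\lambda^-_\Gamma=1+\mu_n$ is its \emph{lower spectral gap}.

Breuillard, Green, Guralnick and Tao \cite[Appendix E]{BGGT} observed that a non-bipartite Cayley expander has a lower spectral gap. Quantitative versions, for Cayley graphs and related classes, are due to Biswas \cite{Biswas}, Moorman, Ralli and Tetali \cite{MRT}, Saha \cite{Saha1,Saha2}, Hu and Liu \cite{HuLiu}, and Li and Liu \cite{LiLiu}. In particular, Saha \cite{Saha1} proved that $\beta_{\edge,\Gamma}=\Omega(\ecc_\Gamma/d)$ and $\beta_{\ver,\Gamma}=\Omega(h_\Gamma)$ for non-bipartite vertex-transitive graphs, Cayley sum graphs and their twisted variants. Ding, Hu, Liu and Zhou \cite{DHLZ} recently obtained $\lambda^-_\Gamma\geq\min\{\lambda_\Gamma/4,2/d\}$ for the simple graphs in these classes.

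The spectral gap of the bipartite double cover $\Gamma\times K_2$ is $\min\{\lambda_\Gamma,\lambda_\Gamma^-\}$. So these results say that one particular vertex-transitive cover of $\Gamma$ expands about as well as $\Gamma$ does. We ask whether this holds for all vertex-transitive covers, and at what cost. Some symmetry is needed: two copies of an expander on $n$ vertices, crossed along one edge, form a double cover with Cheeger constants $O(1/n)$.

The main example is the Cayley graph $C(G,S)$ of a finite group $G$, which covers the Schreier graph on the cosets of any subgroup $H$. For normal $H$, the question is whether expansion passes from $G/H$ to the extension $G$. Lindenstrauss and Varj\'u \cite{LV} studied this for affine groups over prime fields, and Salehi Golsefidy and Srinivas \cite{SGS} studied it for further extensions. Their arguments use the quasirandomness of the groups involved. For general groups, one has the classical bound $\diam C(G,S)=O(D_H\diam\Gamma)$ (cf.\ \cite{BS}), where $\Gamma$ is the Schreier graph and $D_H$ is the largest diameter of a connected Cayley graph of $H$. The resulting bound on expansion tends to zero as $\Gamma$ grows, even if $|H|=2$.

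We prove a bound which does not depend on the size of $\Gamma$ and needs no hypothesis on the groups. Let $\kappa_H$ denote the \emph{uniform Kazhdan constant} of a nontrivial finite group $H$. It is the minimum of $\max_{\gamma\in T}\|\gamma v-v\|$ over all generating sets $T$ of $H$ and all unit vectors $v$ in orthogonal representations of $H$ having no nonzero invariant vector. The mean of $\|\gamma v-v\|^2$ over $H$ is $2$, so $\sqrt2/D_H\leq\kappa_H\leq2$. We set $c_0=10^{-7}$, and make no attempt to optimize this constant.

\begin{theorem}\label{Thm:Main}
Let $X\to\Gamma$ be a cover with $m\geq2$ sheets, whose fibres are the orbits of a group $H$ of automorphisms of $X$. If $X$ is vertex-transitive, then
\[
\lambda_X\geq c_0\kappa_H^2\min\Bigl\{\frac{\lambda_\Gamma}{\log m},\frac1d\Bigr\},\qquad
\ecc_X\geq\frac{c_0}{D_H}\min\Bigl\{\frac{\ecc_\Gamma}{\log m},\frac1d\Bigr\},\qquad
h_X\geq\frac{c_0\,h_\Gamma}{D_H\log m}.
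\]
\end{theorem}

For every group $H$, the first bound is optimal up to a factor $O(\log|H|)$; see \cref{Sec:Examples}.

Eberhard, Maini, Sabatini and Tracey \cite{EMST} proved that $D_H=O(e(\log|H|)^8)$ if $H$ is soluble of exponent $e$. By Breuillard, Green and Tao \cite{BGT} and Pyber and Szab\'o \cite{PS}, we have $D_H\leq(\log|H|)^{O_r(1)}$ if $H$ is a finite simple group of Lie type of rank at most $r$. Inserting these bounds in \cref{Thm:Main} gives the following.

\begin{corollary}\label{Cor:Polylog}
Let $S$ be a symmetric generating set of size $d$ of a finite group $G$. Let $H$ be a proper, nontrivial subgroup of $G$, and let $\Gamma$ be the Schreier graph on its cosets.
\begin{enumerate}
\item If $H$ is soluble of exponent $e$, then $\lambda_{C(G,S)}=\Omega\bigl(\lambda_\Gamma/(de^2(\log|H|)^{17})\bigr)$.
\item If $H$ is simple of Lie type of rank at most $r$, then $\lambda_{C(G,S)}\geq\lambda_\Gamma/\bigl(d(\log|H|)^{O_r(1)}\bigr)$.
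\end{enumerate}
\end{corollary}

In the next result, the fibres need not be related to the symmetries of $X$ in any way.

\begin{theorem}\label{Thm:AnyCover}
Let $X\to\Gamma$ be a cover with $m$ sheets. If $X$ is vertex-transitive, then
\[
\lambda_X\geq\frac{c_0}{m^2}\min\Bigl\{\lambda_\Gamma,\frac1d\Bigr\},\qquad
\ecc_X\geq\frac{c_0}{m}\min\Bigl\{\ecc_\Gamma,\frac1d\Bigr\},\qquad
h_X\geq\frac{c_0\,h_\Gamma}{m}.
\]
These bounds are optimal up to the value of $c_0$.
\end{theorem}

Both theorems yield bounds at the lower end of the spectrum of $\Gamma$, which itself is not assumed to have any symmetry.

\begin{corollary}\label{Cor:Lower}
In \cref{Thm:Main} or \cref{Thm:AnyCover}, suppose that $\Gamma$ is non-bipartite. Then the bounds stated for $\lambda_X$, $\ecc_X$, $h_X$ hold for $\lambda_\Gamma^-$, $\beta_{\edge,\Gamma}$, $\beta_{\ver,\Gamma}$ respectively, with $c_0$ replaced by $c_0^2/4$.
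\end{corollary}

For the graphs treated in \cite{Saha1}, the permutations $\varsigma_g$ constructed there show that $\Gamma\times K_2$ is vertex-transitive. So the case $m=2$ recovers \cite[Theorem 1.1]{Saha1} up to the constants. For these graphs, the spectral bound of \cite{DHLZ} has a much better constant than ours.

Over an expander, \cref{Thm:Main} turns the classical product bound for the diameter into a sum. Let $t_\Gamma(\eta)$ be the least time at which the simple random walk on $\Gamma$, from every starting vertex, is within $\eta$ of uniform in total variation.

\begin{corollary}\label{Cor:Diam}
Under the hypotheses of \cref{Thm:Main},
\[
\diam X\leq2\diam\Gamma+O\bigl(D_H(\log m)^2/h_\Gamma\bigr).
\]
If $X$ is non-bipartite, then for $\eta,\eta'\in(0,1)$,
\[
t_\Gamma(\eta+\eta')\leq t_X(\eta+\eta')\leq t_\Gamma(\eta)+O\bigl(dD_H^2\log m\,\log(m/\eta')/\lambda_\Gamma\bigr).
\]
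\end{corollary}

For example, non-bipartite Ramanujan graphs of fixed degree on $n$ vertices exhibit cutoff, by Lubetzky and Peres \cite{LP}. Hence their non-bipartite covers as in \cref{Thm:Main} exhibit cutoff at the same time, provided that $D_H\log m=o(\sqrt{\log n})$.

Finally, the loss is an absolute constant when $H$ is small compared with the representations of $G$.

\begin{theorem}\label{Thm:Mult}
Let $X\to\Gamma$ be any cover with $m$ sheets, and let $\mu_1\geq\mu_2\geq\cdots$ be the normalized eigenvalues of $X$. Then, for every $k$ not exceeding the number of vertices of $X$,
\[
\sum_{i=1}^k(1-\mu_i)\geq\frac{k-m}2\,\lambda_\Gamma.
\]
In particular, let $G,S,H,\Gamma$ be as in Corollary~\ref{Cor:Polylog}. If every nontrivial irreducible real representation of $G$ has dimension at least $2|H|$, then $\lambda_{C(G,S)}\geq\lambda_\Gamma/4$.
\end{theorem}

The proofs of Theorems~\ref{Thm:Main} and \ref{Thm:AnyCover} start from an extremal set or eigenfunction on $X$. It defines an invariant pseudometric in which the edges are short and the diameter is at least $1/2$. In \cref{Sec:Local}, we show that every small ball in this pseudometric projects onto more than half of $\Gamma$. The orbits of $H$ are then nearly dense, so $H$ is generated by elements of small displacement. The theorems and their corollaries are deduced in \cref{Sec:Covers}, and \cref{Thm:Mult} is proved in \cref{Sec:Mult}.

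\begin{remark}
Intersecting a set of small boundary with its translates is a familiar device; see \cite{Lackenby,BGGT,MRT,Saha1}. We intersect many random translates at once, and use a Gaussian analogue for the spectral gap. Two related results concern different settings. Ab\'ert and Elek \cite{AE} study the restriction of an expanding action to a subgroup of finite index. Arzhantseva, Kielak, de Laat and Sawicki \cite[Section 3]{AKLS} lift expansion in measure to finite extensions of a measure-preserving action.
\end{remark}

\begin{remark}
We do not know whether the factor $\log m$ in \cref{Thm:Main} can be removed. Removing the dependence on the rank in Corollary~\ref{Cor:Polylog}(2) would follow from Babai's conjecture \cite{BS}, which we do not address.
\end{remark}

\section{A localization lemma}\label{Sec:Local}

\subsection{Notations}

A graph $\Gamma$ is given by its vertex set $V=V_\Gamma$ and a symmetric matrix $a=a_\Gamma$ of non-negative integers with row sums $d$. For $A,B\subseteq V$, put $e(A,B)=\sum_{x\in A,x'\in B}a(x,x')$. Let $\mathcal N(A)$ be the set of neighbours of $A$, and put $\partial A=\mathcal N(A)\setminus A$. Then
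\[
\ecc_\Gamma=\min_{0<|A|\leq|V|/2}\frac{e(A,A^c)}{d|A|},\qquad
h_\Gamma=\min_{0<|A|\leq|V|/2}\frac{|\partial A|}{|A|}.
\]
The numbers $\lambda_\Gamma,\ecc_\Gamma,h_\Gamma$ all lie in $(0,2]$. The symbol $\E$ denotes the average over uniform, independent vertices, and $\E_{x\sim x'}$ denotes the average over a random edge, chosen with probability $a(x,x')/(d|V|)$. For every map $F$ from $V$ to a Euclidean space, we have the Poincar\'e inequality
\begin{equation}\label{Eqn:Poincare}
\tfrac12\E_{x\sim x'}\|F(x)-F(x')\|^2\geq\lambda_\Gamma\bigl(\E\|F\|^2-\|\E F\|^2\bigr).
\end{equation}

A \emph{cover} $X\to\Gamma$ is a map $p\colon V_X\to V_\Gamma$ such that
\[
\sum_{x'\in p^{-1}(y')}a_X(x,x')=a_\Gamma(p(x),y')\qquad(x\in V_X,\ y'\in V_\Gamma).
\]
Counting the edges between adjacent fibres shows that all fibres have the same size $m$, the number of sheets. The image of a random edge $(x,x')$ of $X$ is a random edge of $\Gamma$. Given this image, each of $x,x'$ is uniform in its fibre. For a function $f$ on $V_X$, let $\bar f$ be the function on $V_\Gamma$ obtained by averaging $f$ over the fibres.

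The graph $C(G,S)$ has an edge from $x$ to $xs$ for each $s$ in the symmetric multiset $S$. The map $x\mapsto Hx$ is a cover of the Schreier graph, and its fibres are the orbits of $H$ acting by left multiplication.

We treat the three constants together. In each row of the following table, $\varphi$ is the constant under study, $\calB$ is a functional on non-negative functions, and $q,d_0$ are parameters. The value $f^*(x)$ is the maximum of $f$ over $x$ and its neighbours.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c|c}
\text{case}&\varphi&\calB(f)&q&d_0\\\hline
\text{spectral}&\lambda&\frac12\E_{x\sim x'}\bigl(\sqrt{f(x)}-\sqrt{f(x')}\bigr)^2&2&d\\
\text{edge}&\ecc&\frac12\E_{x\sim x'}|f(x)-f(x')|&1&d\\
\text{vertex}&h&\E(f^*-f)&1&1
\end{array}
\]
In each case, $\calB$ is invariant under automorphisms, and $\calB(sf)=s\calB(f)$ for $s\geq0$.

\subsection{Functions with small boundary}

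\begin{lemma}\label{Lemma:Flat}
Let $X\to\Gamma$ be a cover. If $u\colon V_X\to[0,\infty)$ satisfies $\E u=1$ and $\calB(u)\leq\varphi_\Gamma/400$, then $\E(\bar u-1)_+\leq1/20$.
\end{lemma}

\begin{proof}
We first check that $\calB(\bar u)\leq\calB(u)$. In the spectral and edge cases, condition on the image of a random edge and apply Jensen's inequality to the convex functions $(\sqrt s-\sqrt{s'})^2$ and $|s-s'|$. In the vertex case, the same conditioning, applied to the inequality $u(x')\leq u^*(x)$, gives $\bar u(y')\leq\overline{u^*}(y)$ for adjacent $y,y'$. Thus $(\bar u)^*\leq\overline{u^*}$, as required.

Put $f=\bar u$. Since $\E f=1$, we have $\E(f-1)_+=\frac12\E|f-1|$. In the spectral case, let $b=\E\sqrt f$. By \eqref{Eqn:Poincare}, $1-b^2\leq1/400$. The Cauchy--Schwarz inequality gives
\[
\E|f-1|\leq\bigl(\E(\sqrt f-1)^2\;\E(\sqrt f+1)^2\bigr)^{1/2}=2\sqrt{1-b^2}\leq\tfrac1{10}.
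\]

In the other two cases, every $A\subseteq V_\Gamma$ satisfies
\[
\calB(1_A)\geq\frac{\varphi_\Gamma}3\cdot\frac{\min\{|A|,|A^c|\}}{|V_\Gamma|}.
\]
This follows from the definitions, except in the vertex case with $|A|>|V_\Gamma|/2$. There, the set $C=A^c\setminus\partial A$ has $\partial C\subseteq\partial A$, so $h_\Gamma|A^c|\leq(1+h_\Gamma)|\partial A|\leq3|\partial A|$. If $M$ is a median of $f$, it follows that
\[
\calB(f)=\int_0^\infty\calB(1_{\{f>s\}})\,ds\geq\frac{\varphi_\Gamma}3\,\E|f-M|.
\]
Hence $\frac12\E|f-1|\leq\E|f-M|\leq3/400$.
\end{proof}

\begin{lemma}\label{Lemma:Family}
Let $X$ be vertex-transitive. There is an $\Aut(X)$-invariant pseudometric $\rho$ on $V_X$ with the following properties.
\begin{enumerate}
\item If $x,x'$ are adjacent, then $\rho(x,x')^q\leq d_0\varphi_X$.
\item For every $x$, there is $x'$ with $\rho(x,x')\geq1/2$.
\item For every $0<t\leq1/\varphi_X$, there are a measure space $(\Omega,\nu)$ and a measurable family of functions $f_\omega\colon V_X\to[0,\infty)$ such that, for all $x,x'$,
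\[
\int\sqrt{f_\omega(x)f_\omega(x')}\,d\nu=e^{-t\rho(x,x')^q},\qquad
\int\calB(f_\omega)\,d\nu\leq2t\varphi_X.
\]
\end{enumerate}
In the spectral case, $\rho(x,x')=\|F(x)-F(x')\|/\sqrt2$ for an equivariant map $F$ to an orthogonal representation of $\Aut(X)$.
\end{lemma}

\begin{proof}
Consider first the spectral case. Let $W$ be the real eigenspace of the eigenvalue $1-\lambda_X$. By transitivity, the projections of the functions $1_x$ to $W$ have a common nonzero length. Let $F(x)$ be the projection of $1_x$, scaled to length one. Then $F$ is equivariant, $\E F=0$, and the mean of $F$ over the neighbours of $x$, counted with multiplicity, is $(1-\lambda_X)F(x)$. Define $\rho$ as in the statement, so that
\[
\rho(x,x')^2=1-\langle F(x),F(x')\rangle.
\]
The mean of this quantity is $\lambda_X$ over the neighbours $x'$ of $x$, and it is $1$ over all $x'$. This gives (1) and (2).

Take $\Omega=W$ with Lebesgue measure. Let $f_\omega(x)$ be the density at $\omega$ of the Gaussian distribution with mean $2\sqrt t\,F(x)$ and identity covariance. Completing the square gives
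\[
\int\sqrt{f_\omega(x)f_\omega(x')}\,d\nu=\exp\bigl(-\tfrac t2\|F(x)-F(x')\|^2\bigr)=e^{-t\rho(x,x')^2}.
\]
Consequently, $\int\calB(f_\omega)\,d\nu=\E_{x\sim x'}(1-e^{-t\rho(x,x')^2})\leq t\lambda_X$.

In the edge and vertex cases, let $A$ attain the minimum defining $\varphi_X$, and put $\alpha=|A|/|V_X|\leq1/2$. For a uniformly random $g\in\Aut(X)$, every vertex lies in $gA$ with probability $\alpha$. Define
\[
\rho(x,x')=\frac1\alpha\Pr(x\in gA,\ x'\notin gA)=\frac1{2\alpha}\Pr\bigl(1_{gA}(x)\neq1_{gA}(x')\bigr).
\]
This is an invariant pseudometric. Its mean over all $x'$ is $1-\alpha$, which gives (2). In the edge case, its mean over a random edge is $\ecc_X$. By transitivity, so is its mean over the neighbours of any given vertex, and (1) follows. In the vertex case, adjacent vertices satisfy $\rho(x,x')\leq\alpha^{-1}\Pr(x'\in g\partial A)=h_X$.

Let $\Omega$ consist of all finite sequences $\omega=(g_1,\dots,g_N)$ in $\Aut(X)$, with $N\geq0$. Put
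\[
\nu(\{\omega\})=\frac{e^{-t}}{N!}\Bigl(\frac t{\alpha|\Aut(X)|}\Bigr)^N,\qquad
f_\omega=\prod_{i=1}^N1_{g_iA}.
\]
Summing the exponential series, we obtain
\[
\int\sqrt{f_\omega(x)f_\omega(x')}\,d\nu=\exp\Bigl(-t+\frac t\alpha\Pr(x,x'\in gA)\Bigr)=e^{-t\rho(x,x')}.
\]
In the edge case, this gives $\int\calB(f_\omega)\,d\nu=\E_{x\sim x'}(1-e^{-t\rho(x,x')})\leq t\ecc_X$. In the vertex case, $f_\omega^*\leq\prod_i1_{g_i(A\cup\partial A)}$, and $A\cup\partial A$ has density $\alpha(1+h_X)$. The same summation yields $\int\calB(f_\omega)\,d\nu\leq e^{th_X}-1\leq2th_X$.
\end{proof}

\subsection{Small balls have large images}

Let $p\colon X\to\Gamma$ be a cover with $m$ sheets, where $X$ is vertex-transitive. Let $\rho$ be given by Lemma~\ref{Lemma:Family}, and write $B(x,r)=\{x':\rho(x,x')\leq r\}$. Define positive numbers $t,\delta,\varepsilon$ by
\begin{equation}\label{Eqn:Parameters}
t=\frac{\varphi_\Gamma}{1600\,\varphi_X},\qquad
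\delta^q=\frac{\log(8m)}t,\qquad
\varepsilon^q=d_0\varphi_X.
\end{equation}
Then $t\leq1/\varphi_X$, and every edge has $\rho$-length at most $\varepsilon$.

\begin{lemma}\label{Lemma:Local}
With this notation, the following hold.
\begin{enumerate}
\item $\E_{x,x'}\,e^{-t\rho(x,x')^q}\geq1/(3m)$.
\item For every $x\in V_X$, the set $p(B(x,\delta))$ contains more than half of $V_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the family $f_\omega$ from Lemma~\ref{Lemma:Family}(3), and discard those $\omega$ for which $f_\omega=0$. The case $x=x'$ of the identity there shows that $dP=(\E f_\omega)\,d\nu$ is a probability measure. Put
\[
u_\omega=\frac{f_\omega}{\E f_\omega},\qquad v_\omega=\min\{u_\omega,m\}.
\]
Since $v_\omega\leq\sqrt{mu_\omega}$, we have
\begin{equation}\label{Eqn:Pairs}
\int v_\omega(x)v_\omega(x')\,dP\leq m\int\sqrt{f_\omega(x)f_\omega(x')}\,d\nu=me^{-t\rho(x,x')^q}.
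\end{equation}
Call $\omega$ \emph{good} if $\calB(u_\omega)\leq\varphi_\Gamma/400$. As $\int\calB(u_\omega)\,dP\leq2t\varphi_X=\varphi_\Gamma/800$, the good $\omega$ have probability at least $1/2$.

For each $y\in V_\Gamma$,
\[
\sum_{x\in p^{-1}(y)}(u_\omega(x)-m)_+\leq\Bigl(\sum_{x\in p^{-1}(y)}u_\omega(x)-m\Bigr)_+=m(\bar u_\omega(y)-1)_+.
\]
Averaging over $y$ gives
\begin{equation}\label{Eqn:Truncate}
\E(u_\omega-v_\omega)\leq\E(\bar u_\omega-1)_+.
\end{equation}
By Lemma~\ref{Lemma:Flat}, it follows that $\E v_\omega\geq19/20$ for good $\omega$. Now average \eqref{Eqn:Pairs} over $x,x'$. The left side is at least $\frac12(\frac{19}{20})^2>\frac13$, which proves (1).

By \eqref{Eqn:Pairs} and the choice of $\delta$,
\[
\int\E_{x,x'}\bigl[v_\omega(x)v_\omega(x')1_{\rho(x,x')>\delta}\bigr]\,dP\leq\frac18.
\]
So the integrand is at most $1/4$ for some good $\omega$, which we fix. Since $\E v_\omega\geq19/20$, there is a vertex $x_0$ such that
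\[
\E_{x'}\bigl[v_\omega(x')1_{\rho(x_0,x')>\delta}\bigr]\leq\frac5{19}<\frac3{10}.
\]
Hence $\E[u_\omega1_{B(x_0,\delta)}]\geq\frac{19}{20}-\frac3{10}=\frac{13}{20}$.

Given $x$, choose an automorphism $g$ with $gx_0=x$. Put $u=u_\omega\circ g^{-1}$ and $Y=p(B(x,\delta))$. Although $g$ need not preserve the fibres, we have $\calB(u)=\calB(u_\omega)$, so Lemma~\ref{Lemma:Flat} applies to $u$. Therefore
\[
\frac{13}{20}\leq\E[u1_{B(x,\delta)}]\leq\E[\bar u1_Y]\leq\frac{|Y|}{|V_\Gamma|}+\frac1{20}.
\]
This proves (2).
\end{proof}

\section{The expansion of a vertex-transitive cover}\label{Sec:Covers}

We keep the pseudometric $\rho$ and the parameters \eqref{Eqn:Parameters}, and fix a vertex $o$ of $X$.

\subsection{Covers whose fibres are orbits}

\begin{proof}[Proof of \cref{Thm:Main}]
Let $x\in V_X$. By Lemma~\ref{Lemma:Local}(2), the images of $B(o,\delta)$ and $B(x,\delta)$ meet. So there are $z\in B(o,\delta)$ and $\gamma\in H$ with $\gamma z\in B(x,\delta)$. Since $\rho$ is invariant, we conclude that
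\begin{equation}\label{Eqn:Dense}
\text{for every }x\in V_X,\text{ there is }\gamma\in H\text{ with }\rho(\gamma o,x)\leq2\delta.
\end{equation}

We claim that the symmetric set
\[
T=\{\gamma\in H:\rho(o,\gamma o)\leq4\delta+\varepsilon\}
\]
generates $H$. The argument is that of the \v Svarc--Milnor lemma. The stabilizer of $o$ lies in $T$. For any other $\gamma\in H$, take a path $o=x_0,\dots,x_\ell=\gamma o$. By \eqref{Eqn:Dense}, there are $\gamma_i\in H$ with $\rho(\gamma_io,x_i)\leq2\delta$, and we may take $\gamma_0=1$ and $\gamma_\ell=\gamma$. Each $\gamma_{i-1}^{-1}\gamma_i$ lies in $T$, and their product is $\gamma$. This proves the claim.

Put $K=2/\kappa_H$ in the spectral case and $K=D_H$ in the other cases. Then $K\geq1$, and
\begin{equation}\label{Eqn:Orbit}
\rho(o,\gamma o)\leq K(4\delta+\varepsilon)\qquad(\gamma\in H).
\end{equation}
For $K=D_H$, this is the triangle inequality. In the spectral case, let $v$ be the component of $F(o)$ orthogonal to the $H$-invariant vectors. Then $\rho(o,\gamma o)=\|\gamma v-v\|/\sqrt2\leq\sqrt2\|v\|$ for all $\gamma\in H$. As $T$ generates $H$, we also have $\kappa_H\|v\|\leq\sqrt2(4\delta+\varepsilon)$, and \eqref{Eqn:Orbit} follows.

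Some vertex is at distance at least $1/2$ from $o$. So \eqref{Eqn:Dense} and \eqref{Eqn:Orbit} give
\[
\tfrac12\leq K(4\delta+\varepsilon)+2\delta\leq7K\max\{\delta,\varepsilon\}.
\]
Using \eqref{Eqn:Parameters} and $\log(8m)\leq4\log m$, we obtain
\[
\varphi_X\geq\frac1{(14K)^q}\min\Bigl\{\frac{\varphi_\Gamma}{6400\log m},\frac1{d_0}\Bigr\}.
\]
In the vertex case, $d_0=1$ and $h_\Gamma\leq2$, so the minimum is its first term. Since $28^2\cdot6400<10^7$, the three bounds follow.
\end{proof}

\subsection{Arbitrary covers}

\begin{proof}[Proof of \cref{Thm:AnyCover}]
Let $b(r)$ be the common density of the balls of radius $r$. We first show that
\begin{equation}\label{Eqn:Volume}
b(r)\leq8(r+\varepsilon)\qquad(r\geq0).
\end{equation}
Suppose that $r\geq\varepsilon$. Take a path from $o$ to a vertex at distance at least $1/2$. For each integer $0\leq j\leq1/(8r)$, let $x_j$ be its first vertex with $\rho(o,x_j)\geq4rj$. Then $\rho(o,x_j)\leq4rj+r$, so the $x_j$ are at mutual distance at least $3r$. The balls $B(x_j,r)$ are disjoint, and there are more than $1/(8r)$ of them. Thus $b(r)\leq8r$. As $b$ is non-decreasing, \eqref{Eqn:Volume} follows.

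By Lemma~\ref{Lemma:Local}(1) and \eqref{Eqn:Volume},
\[
\frac1{3m}\leq\E_{x,x'}\,e^{-t\rho(x,x')^q}=\int_0^\infty b\bigl((s/t)^{1/q}\bigr)e^{-s}\,ds\leq8(t^{-1/q}+\varepsilon).
\]
So one of $t^{-1/q}$ and $\varepsilon$ is at least $1/(48m)$. This means that
\[
\varphi_X\geq\frac1{(48m)^q}\min\Bigl\{\frac{\varphi_\Gamma}{1600},\frac1{d_0}\Bigr\},
\]
which gives the three bounds. Their optimality is shown next.
\end{proof}

\subsection{Examples}\label{Sec:Examples}

The cycle $C_{mn}$ covers the cycle $C_n$ with $m$ sheets. Its spectral gap is smaller by a factor of order $m^2$, and its Cheeger constants are smaller by a factor of order $m$. So the terms involving $\Gamma$ in \cref{Thm:AnyCover} cannot be improved.

For the terms $1/d$, let $Y$ be a Cayley expander of degree $d-2$, and let $m\geq3$. The Cartesian product $X=C_m\square Y$ covers the expander obtained from $Y$ by adding loops. A function, respectively an arc, on the first factor shows that $\lambda_X=O(1/(dm^2))$ and $\ecc_X=O(1/(dm))$.

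Now let $H$ be any group of order $m\geq2$. Choose a generating set $T$ and a unit vector $v$ attaining $\kappa_H$. Passing to a minimal generating subset, we may assume that $|T|\leq\log_2m$. Let $C(Q,S_0)$ belong to a fixed family of Cayley expanders of bounded degree. In $G=H\times Q$, let $S$ consist of $|S_0|$ copies of each of $(\gamma,1)$ and $(\gamma^{-1},1)$ for $\gamma\in T$, and $2|T|$ copies of $(1,s)$ for each $s\in S_0$. Then $d=O(\log m)$, and the quotient of $X=C(G,S)$ by $H$ has spectral gap $\lambda_{C(Q,S_0)}/2$. \cref{Thm:Main} gives $\lambda_X=\Omega(\kappa_H^2/\log m)$. On the other hand, \eqref{Eqn:Poincare} applied to $(\gamma,y)\mapsto\gamma v$ gives $\lambda_X\leq\kappa_H^2/4$.

\subsection{The lower spectral gap and the bipartiteness constants}

The bipartiteness constants of Trevisan \cite{Trevisan} and of Moorman, Ralli and Tetali \cite{MRT} are
\begin{align*}
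\beta_{\edge,\Gamma}&=\min_{L,R}\frac{e(L,R^c)+e(R,L^c)}{d|L\cup R|},\\
\beta_{\ver,\Gamma}&=\min_{L,R}\frac{|L\cap\mathcal N(L)|+|R\cap\mathcal N(R)|+|\partial(L\cup R)|}{|L\cup R|},
\end{align*}
where $L,R$ range over disjoint subsets of $V_\Gamma$, not both empty.

\begin{proof}[Proof of Corollary~\ref{Cor:Lower}]
Put $\Gamma'=\Gamma\times K_2$. It is connected because $\Gamma$ is non-bipartite. The set $(L\times\{0\})\cup(R\times\{1\})$ contains at most half of its vertices. Its edge boundary has size $e(L,R^c)+e(R,L^c)$. Its vertex boundary has size
\[
|\mathcal N(L)\setminus R|+|\mathcal N(R)\setminus L|\leq|L\cap\mathcal N(L)|+|R\cap\mathcal N(R)|+2|\partial(L\cup R)|.
\]
Hence
\begin{equation}\label{Eqn:Double}
\lambda^-_\Gamma\geq\lambda_{\Gamma'},\qquad
\beta_{\edge,\Gamma}\geq\ecc_{\Gamma'},\qquad
\beta_{\ver,\Gamma}\geq h_{\Gamma'}/2.
\end{equation}

Let $X'=X$ if $X$ is bipartite, and $X'=X\times K_2$ otherwise. Then $X'$ is connected, bipartite and vertex-transitive, and it covers $X$ with at most two sheets. By \cref{Thm:AnyCover},
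\[
\lambda_{X'}\geq\frac{c_0}4\min\Bigl\{\lambda_X,\frac1d\Bigr\},\qquad
\ecc_{X'}\geq\frac{c_0}2\min\Bigl\{\ecc_X,\frac1d\Bigr\},\qquad
h_{X'}\geq\frac{c_0}2h_X.
\]
Sending a vertex of $X'$ to its image in $\Gamma$ together with its side in the bipartition defines a cover $X'\to\Gamma'$. Pulling back eigenfunctions and sets shows that $\varphi_{\Gamma'}\geq\varphi_{X'}$ in all three cases. The lower bounds for $\lambda_X$ and $\ecc_X$ in both theorems are at most $1/d$, so \eqref{Eqn:Double} completes the proof.
\end{proof}

\subsection{The diameter and the mixing time}

\begin{proof}[Proof of Corollary~\ref{Cor:Diam}]
Paths in $\Gamma$ lift to $X$. So a ball of radius $\diam\Gamma$ in the graph metric of $X$ meets every fibre, and has density at least $1/m$. As long as its density is at most $1/2$, it grows by a factor of at least $1+h_X\geq e^{h_X/2}$ at each step. Thus all balls of radius $\diam\Gamma+\lceil2(\log m)/h_X\rceil$ have density greater than $1/2$, and any two of them meet. The bound on the diameter follows from \cref{Thm:Main}.

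Suppose that $X$ is non-bipartite. The walk on $X$ projects to the walk on $\Gamma$, which gives the lower bound on $t_X$. Put $\sigma=\min\{\lambda_X,\lambda_X^-\}$. \cref{Thm:AnyCover} for $X\times K_2\to X$, followed by \cref{Thm:Main}, gives
\[
\sigma=\Omega\bigl(\lambda_\Gamma/(dD_H^2\log m)\bigr).
\]
Let $u$ be the density, with respect to the uniform measure, of the walk on $X$ at time $t_\Gamma(\eta)$. Put $v=\min\{u,m\}$. As in \eqref{Eqn:Truncate}, we have $\E v\geq1-\eta$. Also $\E v^2\leq m$. If $\mathcal A$ is the normalized adjacency operator of $X$, then the total variation distance after $k$ further steps is
\[
\E(1-\mathcal A^ku)_+\leq\E(1-\mathcal A^kv)_+\leq\eta+\E|\mathcal A^kv-\E v|\leq\eta+\sqrt m\,e^{-k\sigma}.
\]
It suffices to take $k=\lceil\sigma^{-1}\log(\sqrt m/\eta')\rceil$.
\end{proof}

\section{The small eigenvalues of an arbitrary cover}\label{Sec:Mult}

For a real matrix $A$, let $\|A\|$ be its Hilbert--Schmidt norm, and put $|A|=(A^{\mathsf T}A)^{1/2}$. We use the inequality of Araki and Yamagami \cite{AY}: for matrices $A,B$ of the same shape,
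\begin{equation}\label{Eqn:AY}
\bigl\||A|-|B|\bigr\|^2\leq2\|A-B\|^2.
\end{equation}

\begin{proof}[Proof of \cref{Thm:Mult}]
Let $f_1,\dots,f_k$ be real eigenfunctions for $\mu_1,\dots,\mu_k$, orthonormal with respect to $\E$. Let $F(x)$ be the column vector with entries $f_i(x)$. For $y\in V_\Gamma$, define
\[
R(y)=\Bigl(\frac1m\sum_{x\in p^{-1}(y)}F(x)F(x)^{\mathsf T}\Bigr)^{1/2}.
\]
This matrix has rank at most $m$, and $\E R^2=I_k$. In particular, $\E\|R\|^2=k$.

Put $M=\E R$. A square matrix $Z$ of rank at most $m$ satisfies $|\tr Z|\leq\sqrt m\,\|Z\|$. Hence
\[
\|M\|^2=\E\tr(MR)\leq\sqrt m\,\bigl(\E\|MR\|^2\bigr)^{1/2}=\sqrt m\,\|M\|,
\]
and so $\|M\|^2\leq m$.

Fix adjacent vertices $y,y'$ of $\Gamma$. Let $w(x,x')$ be the distribution of a random edge of $X$, given that its image is $(y,y')$. Let $A$ and $B$ be the matrices whose rows, indexed by the pairs $(x,x')$, are $\sqrt{w(x,x')}F(x)^{\mathsf T}$ and $\sqrt{w(x,x')}F(x')^{\mathsf T}$ respectively. The marginals of $w$ are uniform on the fibres, so $|A|=R(y)$ and $|B|=R(y')$. Applying \eqref{Eqn:AY} and averaging over $(y,y')$, we obtain
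\[
\tfrac12\E_{y\sim y'}\|R(y)-R(y')\|^2\leq\E_{x\sim x'}\|F(x)-F(x')\|^2=2\sum_{i=1}^k(1-\mu_i).
\]
By \eqref{Eqn:Poincare}, the left side is at least $\lambda_\Gamma(k-m)$. This proves the first assertion.

If $X=C(G,S)$, the eigenspace of $\mu_2$ is a real representation of $G$ with no nonzero invariant vector. Under the stated hypothesis, its dimension $r$ is at least $2m$. Taking $k=r+1$ gives $r\lambda_X\geq(r+1-m)\lambda_\Gamma/2\geq r\lambda_\Gamma/4$.
\end{proof}

The use of multiplicities in this section follows Li and Liu \cite{LiLiu}. When $R(y)$ has rank one, the construction is the one applied to the bottom eigenvalues of a graph in \cite[Section 3]{DHLZ}, where it is traced to work of Buhai, Hua, Steurer and V\'ari-Kakas.

\end{document}
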